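# Minimax and efficient estimation of the coefficients of a parabolic SPDE from data of finite resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates for estimating the diffusivity matrix, velocity field and reaction coefficient of a linear parabolic SPDE when all three are unknown functions of space. The results cover local measurements without derivative measurements, discrete pixel movies, and observations in white noise. Above an explicit smoothness threshold, each function can be estimated at the same rate as if the other two were known. In parametric submodels we prove local asymptotic normality and efficiency of the maximum likelihood estimator. In dimensions two and three, the optimal rate for the reaction coefficient depends on the number of sensors and not on their width.

## 1. Introduction

We study

$$\partial_tX=A_\theta X+\xi,\qquad A_\theta f=\nabla\cdot(\theta_2\nabla f)+\theta_1\cdot\nabla f+\theta_0f ,$$

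on a bounded domain in $\mathbb R^d$ and a fixed time interval, where $\xi$ is space-time white noise. The question is how well the coefficients can be recovered from what an instrument records.

### Previous results

- **Constant coefficients.** Altmeyer, Tiepner and Wahl [1] observe $M$ local measurements $\langle X(t),K_{\delta,x_k}\rangle$, where $K_{\delta,x}=\delta^{-d/2}K((\cdot-x)/\delta)$. They estimate a coefficient of order $i$ with error $M^{-1/2}\delta^{i-1}$. Their estimator also needs measurements against derivatives of $K$. Their lower bound assumes $K=\Delta^2\tilde K$, which excludes all nonnegative point spread functions. For reaction with $d=2$, $K\ge0$ and $M\delta^2\to1$, they obtain a logarithmic rate without a lower bound.
- **Functions, from local measurements.** Altmeyer and Reiß [2] estimate the diffusivity at one sensor at rate $\delta$. Strauch and Tiepner [3] obtain the minimax rate for a velocity field of smoothness in $(1,2]$. They assume constant diffusivity, derivative measurements and $\int K=0$.
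- **Functions, from noisy data.** Pasemann and Reiß [4] estimate a scalar diffusivity optimally in a limited smoothness range, with only the Lipschitz rate for $d\le2$. In [5] they prove lower bounds for all three coefficients. They conjecture that these are the minimax rates and call the construction of matching estimators "a challenging open problem".
- **Efficiency.** This is classical for spectral measurements [6]. A lecture of Altmeyer [7] announces local asymptotic normality for local measurements. I have not seen its statement, and it may overlap with Theorem 3 for scheme (A) below.

### What is new

Theorems 1 and 2 give the minimax rates for all three functions jointly, using only the recorded data. They also establish the rates conjectured in [5] for a fixed time horizon, apart from diffusivities of smoothness at most 1. Theorem 3 gives efficient parametric estimation. Theorem 4 shows that the consistency criterion $M^{1/2}\delta^{1-i}\to\infty$ of [1] is not necessary for reaction when $\int K\neq0$.

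The proofs work with the precision matrix of the data. We show that it depends locally on $\theta$, and that on smooth test vectors it reproduces the form $\|(\partial_t-A_\theta)f\|^2$. The locality is a parabolic version of the screening effect studied in [8, 9], and we prove it with the weights of Combes and Thomas [10]. The resolvent identity for covariances is used as in [5]. The estimators combine Besag's conditional likelihood, Le Cam–Birgé nets and Le Cam's one-step correction.

## 2. Setting and results

### The model

Let $\Lambda\subset\mathbb R^d$ be bounded and smooth, with Dirichlet boundary conditions and $X(0)=0$. After rescaling, the time horizon is 1 and the region of interest is $J=[0,1]^d\subset\Lambda$.

All coefficients lie in a fixed class $\Theta_*$: the matrix $\theta_2$ is symmetric and uniformly elliptic, and $\theta_2,\nabla\theta_2,\theta_1,\theta_0$ are uniformly bounded. Write $L^2=L^2((0,1)\times\Lambda)$, with norm $\|\cdot\|$, and

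$$\mathbb H=\{f\in L^2(0,1;H^2\cap H_0^1)\cap H^1(0,1;L^2(\Lambda)):f(0)=0\},\qquad \|f\|_{\mathbb H}^2=\|\partial_tf\|^2+\|\Delta f\|^2 .$$

By standard parabolic and elliptic regularity ([11, §7.1], [12, Theorem 8.12]), $L_\theta=\partial_t-A_\theta$ is an isomorphism $\mathbb H\to L^2$. It and its inverse $S_\theta$ are bounded uniformly on $\Theta_*$. With $h=\theta'-\theta$,

$$S_{\theta'}-S_\theta=S_\theta A_hS_{\theta'}=S_{\theta'}A_hS_\theta .\tag{2.1}$$

The solution is the Gaussian process $X(\lambda)=\xi(S_\theta^*\lambda)$, $\lambda\in\mathbb H^*$. An *observation scheme* is a separable linear space of variables $X(\lambda)+\zeta$. The errors $\zeta$ are centred, jointly Gaussian with known covariance, independent of $\xi$, and possibly zero.

### Resolution

For $R\in\{1,\frac12,\frac14,\dots\}$, an *$R$-box* is a dyadic time interval of length $R^2$ times a dyadic cube of side $R$. Fix a small dyadic $r$. For an $r$-box $Q$ put

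$$[g]_Q^2=\int_Q\big(|\partial_tg|^2+|\nabla^2g|^2+r^{-2}|\nabla g|^2+r^{-4}g^2\big).$$

**Condition (R).** For every $r$-box $Q\subset[0,1]\times J$, the data contain a variable $X(\lambda_Q)+\zeta_Q$, where $\lambda_Q$ is a linear functional of $g|_Q$ and

$$\lambda_Q(1)=1,\qquad|\lambda_Q(g)|\le C_0r^{1-d/2}[g]_Q,\qquad \operatorname{Cov}\big((\zeta_Q)_Q\big)\le C_0r^{2-d}\,\mathrm{Id}.$$

In the following examples, $K\in L^2(\mathbb R^d)$ has compact support and $\int K\ne0$, and all sensors are supported in $\Lambda$.

- **(A) Local measurements alone.** We observe $\langle X(t),K_{\delta,x_k}\rangle$ for $t\in[0,1]$. Here $K\in H^2$, the supports are disjoint, and every point of $J$ is within $O(\delta)$ of some $x_k$. Then $r\asymp\delta$.
- **(B) Movies.** We observe $\langle X(j\tau),K_{\delta,x_k}\rangle$ with $\tau\asymp\delta^2$, at $O(\delta^{-d})$ locations that are $O(\delta)$-dense in $J$. The kernel may be the indicator of a pixel, or a point mass if $d=1$. Then $r\asymp\delta$.
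- **(C) White noise.** We observe $X+\varepsilon\xi'$ with an independent white noise $\xi'$. Then $r\asymp\sqrt\varepsilon$.
- **(D) Sparse sensors, $d\le3$.** We observe $M$ local measurements in continuous time, at locations that are $O(M^{-1/d})$-dense in $J$. The width $\delta\lesssim M^{-1/d}$ is arbitrary, and point sensors are allowed. Then $r\asymp M^{-1/d}$.

To check (R) in (C), let $\lambda_Q$ be the average over $Q$. In the other cases, take $r$ large enough that each box contains a sensor, and in (B) a frame. Normalise that sensor to have mass one, and in (A) and (D) average it over the time interval of $Q$. After scaling $Q$ to the unit box, the bound on $\lambda_Q$ follows from Cauchy–Schwarz or Sobolev embedding. For (D) the embedding is $H^2\subset L^\infty$.

### Results

Define, summing over dyadic $R$,

$$N_i=\sum_{r\le R\le1}R^{2-2i-d}.$$

Thus $N_2\asymp r^{-d-2}$ and $N_1\asymp r^{-d}$. The number $N_0$ is of order $1$, $\log(1/r)$ and $r^{2-d}$ for $d=1$, $d=2$ and $d\ge3$ respectively.

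Let $\Theta=\Theta_2\times\Theta_1\times\Theta_0\subset\Theta_*$. Each $\Theta_i$ is either a single Lipschitz function ($\theta_i$ is *known*) or a ball in the Hölder space $C^{s_i}(\bar\Lambda)$ ($\theta_i$ is *unknown*). For $i=2$ the ball is intersected with an ellipticity constraint. We assume $s_2>1$ and $s_1,s_0>0$. We also assume that each unknown class contains in its interior the corresponding coefficient of the heat equation $(\mathrm{Id},0,0)$. Put

$$\ell_i=N_i^{-1/(2s_i+d)}.$$

Throughout, $r$ is sufficiently small, and constants do not depend on $r$ or $\theta$.

**Theorem 1 (upper bounds).** Assume (R). Let $\theta_i$ be unknown, with $(d,i)\ne(1,0)$. There is an estimator with

$$\sup_{\theta\in\Theta}\ \sup_{x\in J}\ \mathbb E_\theta|\hat\theta_i(x)-\theta_i(x)|^2\lesssim N_i^{-2s_i/(2s_i+d)}\tag{2.2}$$

in each of the following cases.

(a) $\ell_i\lesssim\ell_j$ for every unknown $\theta_j$. This holds in particular if $\theta_i$ is the only unknown.

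(b) $s_j>j-1+d/2$ for every unknown $\theta_j$. In this case there is a single estimator $\check\theta$ such that, for every such $i$ and every $\psi\in L^2(J)$,

$$\sup_{\theta\in\Theta}\mathbb E_\theta\Big|\int_J(\check\theta_i-\theta_i)\psi\Big|^2\lesssim N_i^{-1}\|\psi\|^2_{L^2(J)} .\tag{2.3}$$

Bound (2.3) is what one would obtain by observing each $\theta_i$ directly in white noise of level $N_i^{-1/2}$.

**Theorem 2 (lower bounds).** In schemes (A) and (B), and in (C) with $d\le5$, every unknown $\theta_i$ satisfies

$$\inf_{\hat\theta_i}\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta_i-\theta_i\|^2_{L^2(J)}\gtrsim N_i^{-2s_i/(2s_i+d)} .$$

Hence (2.2) is the minimax rate, for its own loss and for integrated squared loss. In (C) the optimal error is $\varepsilon^{(d+2i-2)s_i/(4s_i+2d)}$ when $d+2i>2$, as conjectured in [5]. There the transport term is in conservative form, and Theorem 1(a) covers that form when $s_1>1$ by taking $\theta_0=\nabla\cdot\theta_1$.

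Next consider a parametric model

$$\theta(\vartheta)=\theta^{(0)}+\sum_{k=1}^q\vartheta_kh^{(k)}\in\Theta_*,$$

with $\vartheta$ in a compact convex set $\Xi\subset\mathbb R^q$. All functions here are Lipschitz, and the $h^{(k)}$ are linearly independent on $J$. Each $h^{(k)}$ has one nonzero component, of order $i_k$, with $(d,i_k)\ne(1,0)$. Put $\mathsf D=\operatorname{diag}(N_{i_k}^{1/2})$.

**Theorem 3 (efficiency).** Consider a scheme from Theorem 2 and an interior point $\vartheta\in\Xi$. Let $\mathcal I_r$ be the Fisher information of the full data. Then $\mathcal J_r=\mathsf D^{-1}\mathcal I_r\mathsf D^{-1}$ has eigenvalues bounded away from $0$ and $\infty$, and

$$\log\frac{d\mathbb P_{\vartheta+\mathsf D^{-1}u}}{d\mathbb P_\vartheta}=u^\top\Delta_r-\tfrac12u^\top\mathcal J_ru+o_{\mathbb P}(1),\qquad \mathcal J_r^{-1/2}\Delta_r\Rightarrow N(0,\mathrm{Id}).$$

The maximum likelihood estimator satisfies $\mathcal I_r^{1/2}(\hat\vartheta-\vartheta)\Rightarrow N(0,\mathrm{Id})$, with convergence of all moments. It is efficient in the sense of Hájek and Le Cam.

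**Theorem 4 (sparse sensors).** In scheme (D), a constant reaction coefficient can be estimated with root mean squared error of order

$$(\log M)^{-1/2}\quad(d=2),\qquad M^{-1/6}\quad(d=3),$$

uniformly in $\delta$. This remains true if $\theta_2$ and $\theta_1$ are unknown functions as in Theorem 1(b). No $M$ fixed linear sensors in $(H^2\cap H^1_0)^*$, observed continuously and without error, achieve a better rate, even if $\theta_2$ and $\theta_1$ are known.

So reaction can be estimated consistently even when $M^{1/2}\delta\to0$. This does not contradict the lower bound proved in [1], whose kernels have $\int K=0$.

## 3. Upper bounds on the information

Put $n=r^{-d-2}$ and write $\sigma_m$ for singular values. We use $\sigma_{m+m'-1}(TT')\le\sigma_m(T)\sigma_{m'}(T')$ and its additive analogue. We also use that $\sigma_m(T)$ is at most the norm of $T$ on any subspace of codimension less than $m$.

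**Lemma 3.1.** Let $O\subseteq\Lambda$ have diameter $\lesssim\ell\le1$, let $i\in\{0,1\}$, and let $R$ be dyadic. Then $1_O\nabla^i:\mathbb H\to L^2$ has norm $\lesssim R^{2-i}$ on a subspace of codimension $\lesssim R^{-2}(1+\ell/R)^d$. In particular, $\sigma_m(\nabla^i)\lesssim m^{-(2-i)/(d+2)}$.

*Proof.* Extend $f$ in space by an operator bounded on $L^2$ and $H^2$. Require $f$ and $\nabla f$ to have mean zero on every $R$-box meeting $(0,1)\times O$. On the unit box these conditions imply $\|f\|+\|\nabla f\|\lesssim\|\partial_tf\|+\|\nabla^2f\|$, by the usual compactness proof of Poincaré's inequality. Scale and sum. ∎

We recall the Feldman–Hájek formula. Suppose two centred Gaussian laws have covariances $\mathcal C$ and $\mathcal C^{1/2}(\mathrm{Id}+G)\mathcal C^{1/2}$, where $G$ is Hilbert–Schmidt and $\mathrm{Id}+G\asymp\mathrm{Id}$. Under the first law,

$$\begin{aligned}\log\frac{d\mathbb P'}{d\mathbb P}&=\tfrac12\mathcal Q\big(\mathrm{Id}-(\mathrm{Id}+G)^{-1}\big)-\mathrm{KL},\\ \mathrm{KL}&=\tfrac12\operatorname{tr}\big(\log(\mathrm{Id}+G)+(\mathrm{Id}+G)^{-1}-\mathrm{Id}\big)\asymp\|G\|_{HS}^2 .\end{aligned}\tag{3.1}$$

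Here $\mathcal Q(H)$ is the centred quadratic form of $H$ in the whitened data, and it has variance $2\|H\|_{HS}^2$. The reverse divergence is also of order $\|G\|^2_{HS}$.

Let $V$ be the completion of the space of observables, normed by standard deviation under the heat equation. The covariance of the data on $V$ is

$$\mathcal C_\theta=\mathcal BS_\theta S_\theta^*\mathcal B^*+\mathcal N,$$

where $\mathcal B:\mathbb H\to V$ is the measurement map and $\mathcal N$ is the error covariance. The uniform bounds on $L_\theta$ and $S_\theta$ give $\|\mathcal B\|\lesssim1$ and $\mathcal C_\theta\asymp\mathrm{Id}$. By (2.1),

$$\mathcal C_{\theta'}-\mathcal C_\theta=\mathcal B\big(S_\theta A_hS_{\theta'}S_{\theta'}^*+S_\theta S_{\theta'}^*A_h^*S_\theta^*\big)\mathcal B^* .\tag{3.2}$$

**Lemma 3.2.** Let $\theta\in\Theta_*$ with $\|\nabla\theta_1\|_\infty\lesssim1$. Let $h$ have a single nonzero component $h_i$, with $\|h_i\|_\infty+r\|\nabla h_i\|_\infty\le1$. In the schemes of Theorem 2, every operator $T$ on $\mathbb H$ with $\|T\|\le1$ satisfies

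$$\|\mathcal BS_\theta A_hT\mathcal B^*\|_{HS}^2\lesssim N_i .$$

For $i=0$ this also holds for any $M\lesssim r^{-d}$ sensors as in Theorem 4.

*Proof.* Lemma 3.1 gives $\sum_{m\le n}\sigma_m(A_h)^2\lesssim N_i$ and $\sigma_n(A_h)\lesssim r^{2-i}$. Also $nr^{4-2i}\le N_i$. It therefore suffices to bound the $m$-th singular value of the product, for $m\ge Cn$, by $Cr^{2-i}(n/m)^\beta$ with some $\beta>1/2$.

In (B), the rank of $\mathcal B$ is $O(n)$.

In (C), $\|\mathcal Bf\|\le\varepsilon^{-1}\|f\|$, so $\sigma_m(\mathcal B)\lesssim(n/m)^{2/(d+2)}$. The two factors $\mathcal B$ and $\mathcal B^*$ give $\beta=4/(d+2)>1/2$.

In (A), let $P$ be the orthogonal projection onto the span of the $K_{\delta,x_k}$. Disjointness of the supports gives $\|\nabla^jP\|\lesssim r^{-j}$ for $j\le2$. By duality, $\|PA_\theta\|\lesssim r^{-2}$ and $\|PA_h\|\lesssim r^{-i}$ on $L^2(\Lambda)$. For $f\in\mathbb H$ put $v=S_\theta A_hf$ and $y=Pv$. Then $\dot y=PA_\theta v+PA_hf$, so

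$$\|\ddot y\|\lesssim r^{-2}\|A_hf\|+r^{-i}\|f\|_{\mathbb H}\lesssim r^{-i}\|f\|_{\mathbb H},$$

where the last inequality holds on a subspace of codimension $n$. For an integer $k\ge r^{-2}$, impose also the $kM$ conditions $y(j/k)=0$, $1\le j\le k$. Then

$$\|\mathcal Bv\|=\|\mathcal By\|\lesssim\|\dot y\|+r^{-2}\|y\|\lesssim k^{-1}\|\ddot y\| .$$

Since $M\lesssim r^{-d}$, this gives $\beta=1$.

For arbitrary sensors and $i=0$, we have $\dot v=S_\theta(h_0\dot f)$, so $\|\dot v\|_{\mathbb H}\lesssim\|f\|_{\mathbb H}$. Require all sensor readings of $v$ to vanish at the times $j/k$. Then $\mathcal B$ annihilates the piecewise linear time interpolant $v_k$ of $v$. Hence $\|\mathcal Bv\|\lesssim\|v-v_k\|_{\mathbb H}\lesssim k^{-1}\|\dot v\|_{\mathbb H}$, and again $\beta=1$. ∎

**Proof of Theorem 2.** Let $\theta$ have the coefficients of the heat equation in its unknown components. Divide $J$ into $m=\ell^{-d}$ cubes $U$ of side $\ell\asymp\ell_i$, with corners $x_U$. Perturb only $\theta_i$, by

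$$h^\omega=\kappa\ell^{s_i}\sum_U\omega_U\,\psi\big((\cdot-x_U)/\ell\big),\qquad\omega\in\{0,1\}^m .$$

Here $\psi$ is a fixed smooth bump in the unit cube. For $i=2$ it can be a scalar multiple of the identity.

Since $\ell\ge r$, formulas (3.1) and (3.2) with Lemma 3.2 bound the divergence from $\mathbb P_\theta$ by $C\kappa^2N_i\ell^{2s_i}\lesssim\kappa^2m$. The Varshamov–Gilbert lemma gives $2^{m/8}$ perturbations at mutual $L^2$ distance $\gtrsim\kappa\ell^{s_i}$. For small $\kappa$, [13, Theorem 2.5] yields the claim. If $(d,i)=(1,0)$, then $N_0\asymp1$ and two constant alternatives suffice. ∎

## 4. The precision matrix

In Sections 4–6 we assume only (R).

Keep the variables in (R), add independent Gaussian noise to make their error covariance exactly $C_0r^{2-d}\mathrm{Id}$, and normalise. This randomisation can be averaged out of the final estimators by Jensen's inequality.

Let $I$ be one of the time windows $I_1=(\frac14,\frac12)$ and $I_2=(\frac34,1)$. The boxes in $I\times J$ give a vector

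$$Y=BX+\zeta\in\mathbb Y=\mathbb R^{n/4},\qquad \zeta\sim N(0,\mathrm{Id}),\qquad (Bg)_Q=(C_0r^{2-d})^{-1/2}\lambda_Q(g).$$

Its covariance is $\Sigma_\theta=BS_\theta S_\theta^*B^*+\mathrm{Id}$. Put $\Omega_\theta=\Sigma_\theta^{-1}$ and

$$\mathcal E_\theta(f,g)=\langle L_\theta f,L_\theta g\rangle+Bf\cdot Bg,\qquad [g]^2=\|g\|_{\mathbb H}^2+\sum_{Q\subset I\times J}[g]_Q^2 .$$

**Lemma 4.1.** $\mathcal E_\theta(g,g)\asymp[g]^2$ on $\mathbb H$.

*Proof.* The upper bound follows from (R). For the lower bound, let $\bar g$ be the mean of $g$ on $Q$. Poincaré's inequality and the identity $\bar g=\lambda_Q(g)-\lambda_Q(g-\bar g)$ give

$$r^{-4}\int_Qg^2\lesssim(Bg)_Q^2+\int_Q\big(|\partial_tg|^2+|\nabla^2g|^2+r^{-2}|\nabla g|^2\big).$$

Sum over $Q$. Interpolation on the cube $J$ gives $\|\nabla g\|^2_{L^2(I\times J)}\lesssim\|g\|_{L^2(I\times J)}\|g\|_{\mathbb H}$. Young's inequality then absorbs the gradient term. ∎

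The norms $\|y\|_\Omega=(y^\top\Omega_\theta y)^{1/2}$ on $\mathbb Y$ are uniformly equivalent for $\theta\in\Theta_*$. For a bilinear form $F$ and subspaces $E,E'\subseteq\mathbb Y$, let $\|F\|_{E,E'}$ be the Hilbert–Schmidt norm of $F$ on $E\times E'$ with respect to any one of them.

Define $v_\theta(y)=S_\theta S_\theta^*B^*\Omega_\theta y$. Substitution shows that

$$\mathcal E_\theta(v_\theta(y),g)=y\cdot Bg\qquad(g\in\mathbb H).\tag{4.1}$$

Since $\|\Omega_\theta^{1/2}BS_\theta\|\le1$ and $\|B\|\lesssim r^{-2}$,

$$\|Bf\|_\Omega\lesssim\|f\|_{\mathbb H},\qquad\|v_\theta(y)\|_{\mathbb H}\lesssim\|y\|_\Omega,\qquad|y|\lesssim r^{-2}\|y\|_\Omega .\tag{4.2}$$

For a bounded operator $D:\mathbb H\to L^2$, write $v=v_\theta(y)$ and $v'=v_{\theta'}(y')$, and set

$$\Gamma_{\theta,\theta'}[D](y,y')=\langle L_\theta v,Dv'\rangle+\langle Dv,L_{\theta'}v'\rangle .$$

From $\Omega_\theta-\Omega_{\theta'}=\Omega_\theta(\Sigma_{\theta'}-\Sigma_\theta)\Omega_{\theta'}$ and (2.1) we get the exact identity

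$$\Omega_\theta-\Omega_{\theta'}=\Gamma_{\theta,\theta'}[A_{\theta'-\theta}].\tag{4.3}$$

The next three lemmas are uniform in $\theta,\theta'\in\Theta_*$. The two parameters need not be close.

Fix $\gamma\in(0,1)$ and a dyadic $\ell\in[r^{1-\gamma},1]$. We use the following notation.

- A *cell* is a dyadic cube $U\subseteq J$ of side $\ell$. Its *core* is the product of the concentric halves of $I$ and $U$.
- $E_U\subset\mathbb Y$ consists of the vectors supported on boxes in the core, and $E_J=\bigoplus_UE_U$.
- $O$ is either a cell or $J$. We write $\mathbf 1_O$ for the indicator of $I\times O$ and $|\cdot|_O$ for the supremum norm on $O$.
- $\epsilon_r$ denotes any quantity that decays faster than every power of $r$.

**Lemma 4.2 (screening).** For $y\in E_O$ and $\partial\in\{\mathrm{Id},\nabla,\nabla^2,\partial_t\}$,

$$\|(1-\mathbf 1_O)\,\partial v_\theta(y)\|\le\epsilon_r\|y\|_\Omega .$$

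*Proof.* Take $y\in E_U$. Choose a smooth $\chi$ that is $0$ on the core and $1$ outside $I\times U$, with

$$|\partial_t\chi|+\ell|\nabla\chi|+\ell^2|\nabla^2\chi|\lesssim1 .$$

Let $w=\exp(\kappa\ell\chi/r)$ with $\kappa\le1$. The product rule gives

$$\|w^{\pm1}L_\theta(w^{\mp1}g)-L_\theta g\|\lesssim\kappa[g].$$

If $w_Q$ is a value of $w$ on $Q$, it also gives $[((w/w_Q)^{\pm1}-1)g]_Q\lesssim\kappa[g]_Q$. By (R) and Lemma 4.1, for a small fixed $\kappa$,

$$\mathcal E_\theta(w^{-1}g,wg)\ge\mathcal E_\theta(g,g)-C\kappa[g]^2\gtrsim[g]^2 .$$

Take $g=wv_\theta(y)$. By (4.1), the left side equals $y\cdot B(wg)=y\cdot Bg$, because $w=1$ on the core. Hence $[wv_\theta(y)]\lesssim|y|$.

Outside $I\times U$ we have $w=e^{\kappa\ell/r}\ge\exp(\kappa r^{-\gamma})$. The claim for $O=U$ now follows from (4.2). For $O=J$, sum over the at most $r^{-d}$ cells. ∎

If $h_2$ is Lipschitz on each cell, we interpret

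$$A_hf=h_2:\nabla^2f+(\operatorname{div}h_2+h_1)\cdot\nabla f+h_0f$$

cell by cell.

**Lemma 4.3 (upper bound).**

$$\|\Gamma_{\theta,\theta'}[\mathbf 1_OA_h]\|^2_{E_O,\mathbb Y}\lesssim\operatorname{vol}(O)\Big(\sum_iN_i|h_i|_O^2+N_1|\nabla h_2|_O^2\Big)+|h_0|_O^2 .$$

*Proof.* Each term of the form has rank at most $\dim E_O\le n\operatorname{vol}(O)$. By (4.2), it is a product of bounded operators, a coefficient and $\mathbf 1_O\nabla^i$. For $i=2$ the rank bound suffices. For $i\le1$, Lemma 3.1 gives

$$\sum_{m\le\dim E_O}\sigma_m(\mathbf 1_O\nabla^i)^2\lesssim\sum_{r\le R\le1}R^{2-2i}\big(1+\operatorname{vol}(O)R^{-d}\big).$$

For $i=0$ this is $\lesssim1+\operatorname{vol}(O)N_0$. For $i=1$ it is $\lesssim\log(1/r)+\operatorname{vol}(O)N_1$, and the logarithm is absorbed because $\operatorname{vol}(O)N_1\ge r^{-\gamma d}$. ∎

Fix a degree bound. Let $\mathcal P$ be the space of coefficient triples that are polynomials of at most that degree on each cell, with $p_0=0$ if $d=1$. The next lemma is the main estimate.

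**Lemma 4.4 (lower bound).** For $p\in\mathcal P$,

$$\|\Gamma_{\theta,\theta'}[\mathbf 1_OA_p]\|^2_{E_O,E_O}\gtrsim\sum_iN_i\|p_i\|^2_{L^2(O)} .$$

*Proof.*

*Step 1: test functions on the unit box.* Let $\bar A=a:\nabla^2$ with a constant positive definite matrix $a$, and let $\bar L=\partial_t-\bar A$. Let $D=A_p$ have polynomial coefficients. Suppose that $\langle\bar L\phi,D\phi\rangle=0$ for all $\phi\in C_c^\infty((0,1)^{1+d})$. By polarisation, with $\dagger$ denoting the formal adjoint,

$$0=\bar L^\dagger D+D^\dagger\bar L=(D^\dagger-D)\partial_t-(\bar AD+D^\dagger\bar A).$$

Thus $D^\dagger=D$ and $\bar AD+D\bar A=0$. If $D\ne0$, the last operator has principal symbol equal to twice the product of those of $\bar A$ and $D$, which is nonzero. So $D=0$, and hence $p=0$.

The pairs $(a,p)$ with $a$ admissible and $p$ of unit norm form a compact set. There is therefore a fixed finite set $\Phi$ of test functions such that

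$$\sum_{\phi\in\Phi}\langle\bar L\phi,A_p\phi\rangle^2\gtrsim\sum_i\|p_i\|^2_{L^2([0,1]^d)} .\tag{4.4}$$

*Step 2: smooth functions are almost reproduced.* Let $R\in[C_1r,r^{1-\gamma/2}]$ be dyadic. Let $Q$ be an $R$-box in the core of a cell $U\subseteq O$, with corner $(t_Q,x_Q)$. For $\phi\in\Phi$ put

$$f=f_{Q,\phi}=R^{1-d/2}\,\phi\big((t-t_Q)/R^2,(x-x_Q)/R\big).$$

Then $\|f\|_{\mathbb H}\lesssim1$ and $Bf\in E_U$. By (4.1), the function $e=f-v_\theta(Bf)$ satisfies $\mathcal E_\theta(e,g)=\langle L_\theta f,L_\theta g\rangle$.

Replacing $L_\theta$ by $L^Q=\partial_t-\theta_2(x_Q):\nabla^2$ changes the right side by $O(R[g])$. Integration by parts gives

$$|\langle L^Qf,L^Qg\rangle|\lesssim R^{-2}\|g\|_{L^2(Q)}\le(r/R)^2[g].$$

By Lemma 4.1, $[e]\lesssim\alpha_R:=R+(r/R)^2$. The same holds with $\theta'$ in place of $\theta$.

*Step 3: one scale.* Put $\pi_R^2=\sum_iR^{4-2i}|p_i|_U^2$. For polynomials, $\ell|\nabla p_2|_U\lesssim|p_2|_U$. Hence $\|A_pf\|\lesssim\pi_R$ and $\|\mathbf 1_UA_pe\|\lesssim\pi_R[e]$. Taking $a=(\theta_2(x_Q)+\theta_2'(x_Q))/2$ in $\bar L$, we obtain

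$$\Gamma_{\theta,\theta'}[\mathbf 1_UA_p](Bf,Bf)=2\langle\bar Lf,A_pf\rangle+O(\alpha_R\pi_R).$$

Apply (4.4) to the rescaled polynomials $R^{2-i}p_i(x_Q+R\,\cdot)$. Then sum over the boxes of the core, whose number is of order $\ell^dR^{-d-2}$. By equivalence of norms on polynomials,

$$\sum_{Q,\phi}\Gamma_{\theta,\theta'}[\mathbf 1_UA_p](Bf_{Q,\phi},Bf_{Q,\phi})^2\ge(c-C\alpha_R^2)\,\ell^dR^{-d-2}\pi_R^2\gtrsim\sum_iR^{2-2i-d}\|p_i\|^2_{L^2(U)},$$

provided $C_1$ is large and $r$ is small. By Lemma 4.2, replacing $\mathbf 1_U$ by $\mathbf 1_O$ costs at most $\epsilon_r\|p\|^2_{L^2(O)}$.

*Step 4: all scales.* Let $F_R=\sum\beta_{Q,\phi}f_{Q,\phi}$ be a combination of the test functions at scale $R$, with coefficient vector $\beta_R$. For $R\le R'$,

$$|\langle F_R,F_{R'}\rangle_{\mathbb H}|=|\langle F_R,(\Delta^2-\partial_t^2)F_{R'}\rangle|\lesssim(R/R')^2|\beta_R||\beta_{R'}| .$$

By (4.2), the map $\beta\mapsto B\sum_RF_R$ is therefore bounded from Euclidean space to $(E_O,\|\cdot\|_\Omega)$. So the squared Hilbert–Schmidt norm dominates, up to a constant, the sum of the expressions in Step 3 over all cells and scales. Finally, the sum of $R^{2-2i-d}$ over our range of $R$ is of order $N_i$ unless $(d,i)=(1,0)$. ∎

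## 5. Local conditional likelihood: proof of Theorem 1(a)

Use the window $I_1$. Let $\ell=\ell_*$ be the largest dyadic number not exceeding $\min\ell_j$, the minimum being over the unknown coefficients. Since $s_j>j-1$ and $s_0>0$, we have $\ell\ge r^{1-\gamma}$ for some $\gamma>0$.

For a cell $U$ and $\theta,\theta'\in\Theta$, put $h=\theta'-\theta$ and

$$\rho_U(\theta,\theta')^2=\ell^d\sum_jN_j|h_j|_U^2 .$$

We claim that

$$c\rho_U-C\le\|\Omega_\theta-\Omega_{\theta'}\|_{E_U,E_U}\le\|\Omega_\theta-\Omega_{\theta'}\|_{E_U,\mathbb Y}\le C\rho_U+C .\tag{5.1}$$

Let $p$ be the Taylor polynomial of $h$ on $U$, with $p_0=0$ if $d=1$. In (4.3), split

$$A_h=\mathbf 1_UA_p+\mathbf 1_UA_{h-p}+(1-\mathbf 1_U)A_h .$$

The last term contributes $\epsilon_r$ by Lemma 4.2. The middle term contributes $O(1)$ by Lemma 4.3, because

$$|h_j-p_j|_U\lesssim\ell^{s_j},\qquad|\nabla(h_2-p_2)|_U\lesssim\ell^{s_2-1},\qquad N_j\ell^{2s_j+d}\le1,\qquad N_1\lesssim\ell^2N_2 .$$

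For $(d,j)=(1,0)$ we use instead that $h_0$ and $N_0$ are bounded. Applying Lemmas 4.3 and 4.4 to the first term proves (5.1).

Let $\Theta_U\subset\Theta$ be a maximal 1-separated set for $\rho_U$. At most $C(1+t)^C$ of its points lie within distance $t$ of a given $\theta$. To see this, scale $U$ to the unit cube. The functions $(\ell^dN_j)^{1/2}(h_j-p_j)$ then lie in a fixed Hölder ball, which is totally bounded in the supremum norm. The functions $(\ell^dN_j)^{1/2}p_j$ lie in a ball of radius $C(1+t)$ in a fixed finite-dimensional space.

Let $q_\theta$ be the conditional density of the coordinates of $Y$ in the core of $U$, given the remaining coordinates. Define $\hat\theta_U$ to maximise $q_{\theta'}$ over $\theta'\in\Theta_U$. We show that

$$\mathbb P_\theta\big(\rho_U(\hat\theta_U,\theta)>t\big)\le Ce^{-ct}.\tag{5.2}$$

The conditional law is Gaussian, and its precision matrix $\Omega_{\theta,U}$ is the restriction of $\Omega_\theta$ to $E_U$. The eigenvalues $\tau_m$ of $\Omega_{\theta,U}^{-1}\Omega_{\theta',U}$ are bounded above and below. A difference of means only reduces the Hellinger affinity of two Gaussian laws. So (5.1) gives

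$$\mathbb E_\theta\sqrt{q_{\theta'}/q_\theta}\le\prod_m\Big(\frac{2\sqrt{\tau_m}}{1+\tau_m}\Big)^{1/2}\le e^{-c\sum_m(\tau_m-1)^2}\le Ce^{-c'\rho_U(\theta,\theta')^2}.\tag{5.3}$$

Choose $\theta^*\in\Theta_U$ with $\rho_U(\theta,\theta^*)\le1$, and put $H=\log(q_\theta/q_{\theta^*})$. The gradient of $H$ in the core coordinates is the core part of $(\Omega_{\theta^*}-\Omega_\theta)Y$. The Gaussian logarithmic Sobolev inequality, applied conditionally, gives

$$\mathbb E_\theta H\le\tfrac12\mathbb E_\theta\big|\Omega_{\theta^*,U}^{-1/2}\nabla_{\rm core}H\big|^2\lesssim\|\Omega_\theta-\Omega_{\theta^*}\|^2_{E_U,\mathbb Y}\lesssim1 .$$

Since $\mathbb E_\theta e^{-H}=1$, it follows that $\mathbb E_\theta|H|\lesssim1$. As $H$ is a polynomial of degree two in Gaussian variables, hypercontractivity [14, Chapters 5–6] yields $\mathbb P_\theta(H>t)\le Ce^{-ct}$.

If $H\le t$ and $\rho_U(\hat\theta_U,\theta)>t$, then some $\theta'\in\Theta_U$ at distance more than $t$ from $\theta$ has $q_{\theta'}\ge e^{-t}q_\theta$. By (5.3), Markov's inequality and the count of net points, this has probability at most $Ce^{t/2-ct^2}$. This proves (5.2).

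For $x\in U$, let $\hat\theta_i(x)$ be the $i$-th component of $\hat\theta_U(x)$. By (5.2), its mean squared error is $\lesssim(N_i\ell_*^d)^{-1}$. This is (2.2) when $\ell_*\asymp\ell_i$. ∎

## 6. Separating the coefficients: proof of Theorem 1(b)

### The pilot estimator

Choose $\tilde\theta\in\Theta$ to minimise $\max_U\rho_U(\tilde\theta,\hat\theta_U)$ to within 1. Then

$$\max_U\rho_U(\tilde\theta,\theta)\le1+2\max_U\rho_U(\hat\theta_U,\theta).$$

By (5.2), the right side has fourth moment $O(\log^4n)$. Put $h=\theta-\tilde\theta$ and

$$\eta=\sum_jr^{2-j}|h_j|_J+r|\nabla h_2|_J .$$

We have $N_j\ge nr^{4-2j}$. Taylor approximation also gives $\ell_*|\nabla h_2|_U\lesssim|h_2|_U+\ell_*^{s_2}$ when $\theta_2$ is unknown. Hence $\mathbb E\eta^4\lesssim(n\ell_*^d)^{-2}\log^4n$.

The assumption $2s_j>d+2j-2$ implies $\ell_*^{-2d}\lesssim n^{d/(d+1)}$. Therefore

$$n\log n\cdot\mathbb E\eta^4\lesssim1 .\tag{6.1}$$

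### The correction

Now use the window $I_2$ and new cells of side $\ell\asymp r^{1-\gamma}$. By the smoothness assumption, we can choose $\gamma>0$ so small that $N_j\ell^{2s_j}\lesssim1$ for every unknown $\theta_j$.

Write $\tilde\Omega=\Omega_{\tilde\theta}$, $\Gamma=\Gamma_{\tilde\theta,\tilde\theta}$ and $E=E_J$, and compute norms with $\tilde\Omega$. Define

$$Z=\tilde\Omega(YY^\top-\Sigma_{\tilde\theta})\tilde\Omega,\qquad \hat p=\operatorname*{argmin}_{p\in\mathcal P}\|Z-\Gamma[\mathbf 1_JA_p]\|_{E,E},\qquad\check\theta=\tilde\theta+\hat p .$$

Thus $\hat p=\Psi Z$ for a linear map $\Psi$ that depends only on $\tilde\theta$. By Lemma 4.4,

$$\Psi\,\Gamma[\mathbf 1_JA_p]=p,\qquad\sum_iN_i\|(\Psi F)_i\|^2_{L^2(J)}\lesssim\|F\|^2_{E,E}.\tag{6.2}$$

### The bias

Let $D=A_h$ and $S=S_\theta$. For $y\in E$ put $v=v_{\tilde\theta}(y)$ and $u=L_{\tilde\theta}v$, and define $v',u'$ from $y'\in E$ in the same way. By (2.1), $S^*B^*\tilde\Omega y=u+S^*D^*u$ and $Su=v+SDv$. Hence

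$$y^\top\tilde\Omega(\Sigma_\theta-\Sigma_{\tilde\theta})\tilde\Omega y'=\Gamma[D](y,y')+\langle DSDv,u'\rangle+\langle u,DSDv'\rangle+\langle S^*D^*u,S^*D^*u'\rangle .$$

Every factor $D$ here is adjacent to one of $u,v,u',v'$. By Lemma 4.2, we may replace it by $\bar D=\mathbf 1_JD$ at a cost of $\epsilon_r$. The last three forms then have squared Hilbert–Schmidt norm $\lesssim\sum_{m\le n}\sigma_m(\bar D)^4$.

By Lemma 3.1,

$$\sigma_m(\bar D)\lesssim\sum_{k=0}^2b_km^{-k/(d+2)},\qquad b_k\lesssim\min(1,\eta r^{-k}).$$

Therefore

$$\sum_{m\le n}\sigma_m(\bar D)^4\lesssim\sum_kb_k^4(1+nr^{4k}\log n)\lesssim1+n\eta^4\log n .$$

Let $p\in\mathcal P$ be the cellwise Taylor polynomial of $h$. Lemma 4.3 and the choice of $\ell$ give $\|\Gamma[\mathbf 1_JA_{h-p}]\|_{E,E}\lesssim1$. Together with (6.1), this shows that on $E\times E$

$$Z=\Gamma[\mathbf 1_JA_p]+F+Z_0,\qquad Z_0=\tilde\Omega(YY^\top-\Sigma_\theta)\tilde\Omega,\qquad\mathbb E\|F\|^2_{E,E}\lesssim1 .$$

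Consequently

$$\check\theta-\theta=(p-h)+\Psi F+\Psi Z_0 .$$

The first term satisfies (2.3) by the choice of $\ell$, and the second by (6.2).

### The stochastic error

Let $\mathcal F$ be generated by $\xi$ up to time $1/2$ and by the errors in the first window. The pilot is $\mathcal F$-measurable. Write $Y=\mu+Y'$, where $\mu=BS1_{\{t\le1/2\}}\xi$ and $Y'$ is independent of $\mathcal F$.

Take a smooth $\chi(t)$ that is $0$ on $[0,\frac12]$ and $1$ on $I_2$. Iterating the identity $L_\theta(\chi f)=\chi L_\theta f+\chi'f$ gives

$$\chi S1_{\{t\le1/2\}}=S^k\chi^{(k)}S1_{\{t\le1/2\}}\qquad(k\ge1).$$

For large $k$, Lemma 3.1 shows that this operator $L^2\to\mathbb H$ has bounded Hilbert–Schmidt norm. By (4.2) and Gaussianity, $\mathbb E\|\mu\|_\Omega^4\lesssim1$.

By (6.2), each entry of $\int_J(\Psi Z_0)_i\psi$ has the form

$$\operatorname{tr}\big(T\,\tilde\Omega^{1/2}(YY^\top-\Sigma_\theta)\tilde\Omega^{1/2}\big),\qquad\|T\|_{HS}^2\lesssim N_i^{-1}\|\psi\|^2_{L^2(J)},$$

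with an $\mathcal F$-measurable matrix $T$. Expand

$$YY^\top-\Sigma_\theta=(Y'Y'^\top-\mathbb EY'Y'^\top)+\mu Y'^\top+Y'\mu^\top+\mu\mu^\top-\mathbb E\mu\mu^\top .$$

Given $\mathcal F$, each term contributes a second moment $\lesssim\|T\|_{HS}^2(1+\|\mu\|_\Omega^4)$. This proves (2.3).

Finally, fix $x\in J$ and a cube in $J$ that contains $x$ and has side of order $\ell_i$. Let $\psi_x$ be the reproducing kernel at $x$ for the polynomials of degree less than $s_i$ on that cube. Then

$$\|\psi_x\|_{L^2}^2\lesssim\ell_i^{-d},\qquad\Big|\int\theta_i\psi_x-\theta_i(x)\Big|\lesssim\ell_i^{s_i}.$$

By (2.3), the estimator $\hat\theta_i(x)=\int\check\theta_i\psi_x$ satisfies (2.2). ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Write $\vartheta'=\vartheta+\mathsf D^{-1}u\in\Xi$ and

$$G_u=\mathcal C_\vartheta^{-1/2}(\mathcal C_{\vartheta'}-\mathcal C_\vartheta)\mathcal C_\vartheta^{-1/2}.$$

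We first show that, over the whole parameter set,

$$\|G_u-G_{u'}\|_{HS}\lesssim|u-u'|,\qquad\|G_u\|_{HS}\gtrsim|u| .\tag{7.1}$$

The upper bound follows from (3.2) and Lemma 3.2.

For the lower bound, take cells of side $\ell\asymp\sqrt r$. Let $p$ be a cellwise constant approximation of $h=\theta(\vartheta')-\theta(\vartheta)$. Linear independence gives $\sum_iN_i\|p_i\|^2_{L^2(J)}\asymp|u|^2$. By (4.3) and Lemmas 4.2–4.4,

$$\|\Omega_{\theta(\vartheta)}-\Omega_{\theta(\vartheta')}\|_{E_J,E_J}\ge(c-C\ell-\epsilon_r)|u| .$$

The Kullback–Leibler divergence of the reduced data $Y$ is at most that of the full data. So (3.1) gives the lower bound in (7.1).

Next put $H_k=N_{i_k}^{-1/2}\mathcal C_\vartheta^{-1/2}(\partial_k\mathcal C_\vartheta)\mathcal C_\vartheta^{-1/2}$. In (3.2), replacing $S_{\theta'}$ by $S_\theta$ changes the bounded factors by $O(|\vartheta'-\vartheta|)$ in operator norm. Lemma 3.2 therefore gives

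$$\Big\|G_u-\sum_ku_kH_k\Big\|_{HS}\lesssim|u|\,|\mathsf D^{-1}u| .$$

We have $(\mathcal J_r)_{kl}=\frac12\operatorname{tr}(H_kH_l)$. Letting $u\to0$ in (7.1) shows that $\mathcal J_r\asymp\mathrm{Id}$.

The operator norms satisfy $\|H_k\|\lesssim N_{i_k}^{-1/2}\to0$. Expanding (3.1) now gives the stated expansion with $\Delta_{r,k}=\frac12\mathcal Q(H_k)$. Every linear combination of these scores is a sum of independent centred $\chi^2$ variables with uniformly small weights. Lindeberg's theorem gives their asymptotic normality.

Let $\mathcal M(u)$ be the centred part of the log-likelihood ratio. By (7.1) and hypercontractivity,

$$\|\mathcal M(u)-\mathcal M(u')\|_{L^m}\le C_m|u-u'|\qquad\text{for all }m.$$

Chaining [15, Theorem 2.2.4] gives a continuous version, asymptotic equicontinuity, and $\|\sup_{|u|\le t}|\mathcal M(u)|\|_{L^m}\le C_mt$.

The mean of the log-likelihood ratio is at most $-c|u|^2$. Hence $\hat u=\mathsf D(\hat\vartheta-\vartheta)$ satisfies

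$$\mathbb P_\vartheta(t\le|\hat u|\le2t)\le C_mt^{-m}$$

for every $m$, uniformly in $\vartheta$. So all moments of $\hat u$ are bounded.

By equicontinuity, the quadratic expansion holds uniformly on compact sets of $u$. It follows that $\hat u=\mathcal J_r^{-1}\Delta_r+o_{\mathbb P}(1)$. This gives the limit law and the convergence of moments. By Le Cam's third lemma, the recentred estimator has the same limit under local alternatives. With the uniform moment bounds, it therefore attains the local asymptotic minimax bound. ∎

**Proof of Theorem 4.** Scheme (D) satisfies (R) with $r\asymp M^{-1/d}$, uniformly in $\delta$. So $N_0\asymp\log M$ for $d=2$ and $N_0\asymp M^{1/3}$ for $d=3$. The upper bound is (2.3) with $\psi=1$.

For the lower bound, compare the constants $\theta_0=0$ and $\theta_0=\kappa N_0^{-1/2}$. For any $M$ sensors, formulas (3.1) and (3.2) with the last part of Lemma 3.2 bound the divergence by $C\kappa^2$. The two-point method [13, Theorem 2.2] completes the proof. ∎

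## 8. Scope

The estimators of Theorems 1 and 4 use only times $t\ge1/4$. Suppose the initial value $X_0$ is independent of $\xi$ and $e^{tA_\theta}X_0\in L^2(\Lambda)$ for $t>0$, as holds for a stationary start. On those times, $X_0$ acts as a shift of $\xi$ by $\chi'(t)e^{tA_\theta}X_0\in L^2$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ for $t\ge1/4$. By the Cameron–Martin theorem, the upper rates persist in probability for each $\theta$.

We have not treated a growing time horizon or diffusivities with $s_2\le1$, so those parts of the conjecture in [5] are not settled here. Below the threshold in Theorem 1(b), with several coefficients unknown, we prove the optimal rate only for a coefficient with the smallest $\ell_i$. The estimators use the smoothness class, and no claim is made about their computational cost.
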